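\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\Kt}{\mathcal{K}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title[The approximation property in $\F_p(\Mt)$]{The approximation property in Lipschitz free $p$-spaces: scattered metric spaces and two counterexamples}
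\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0<p<1$. We prove that $\F_p(\Mt)$ has the approximation property for every complete scattered metric space $\Mt$, and the metric approximation property if $\Mt$ is also proper. No weaker topological hypothesis suffices. We then show that the problem does not reduce to the case $p=1$: there is a compact metric space $\Kt$ such that $\F(\Kt)$ has the metric approximation property while $\F_p(\Kt)$ fails the approximation property for every $p<1$. Finally, for each $q<1$ we construct a uniformly discrete $q$-metric space all of whose free $p$-spaces, $p\le q$, fail the approximation property.
\end{abstract}
\maketitle

\section{Introduction}\noindent
A quasi-Banach space has the \emph{approximation property} (AP) if its identity can be approximated, uniformly on compact sets, by bounded operators of finite rank. It has the \emph{metric approximation property} (MAP) if these operators can be taken contractive. Since the work of Godefroy and Kalton \cite{GK}, much has been learnt about these properties in the Lipschitz free space $\F(\Mt)$ over a metric space $\Mt$. This space has the AP if $\Mt$ is uniformly discrete \cite{Kalton} and, more generally, if $\Mt$ is complete and scattered \cite{ANPP}. It has the MAP if $\Mt$ is countable and proper \cite{Dalet}. On the other hand, it can fail the AP when $\Mt$ is compact \cite{GO}, and even when $\Mt$ is a Cantor set \cite{HLP}.

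Less is known about the Lipschitz free $p$-spaces $\F_p(\Mt)$, $0<p<1$, of Albiac and Kalton \cite{AK}. Uniformly discrete metric spaces were treated in \cite{AACD21}. Albiac, Ansorena, B\'{\i}ma and C\'uth then proved that $\F_p(\Mt)$ has the AP if $\Mt$ is complete and has finitely many accumulation points \cite[Theorem 5.1]{AABC}, and also if $\Mt$ is scattered and proper \cite[Theorem 4.3]{AABC}. Their compact reduction principle was limited by the lack of an intersection theorem for $p<1$, which they ask for in \cite[Question 6.4]{AABC}. Later work has shown that the dual of $\F_p(\Mt)$ separates points \cite{AA} and that $\F_p(\Mt)$ always has the Schur $p$-property \cite{AAC}. The latter paper settles Questions 6.1, 6.2, 6.5 and 6.6 of \cite{AABC}.

In Section~\ref{sec:reduction} we prove the intersection theorem and deduce that the AP of $\F_p(\Mt)$ can be obtained from the compact subsets of $\Mt$. In Section~\ref{sec:scattered} we show that $\F_p(\Mt)$ has the AP for every complete scattered metric space, which contains the two results on the AP from \cite{AABC}. For scattered proper spaces we obtain the MAP, and this answers \cite[Question 6.1]{AACD21}.

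These theorems match those known for $p=1$. Moreover, the AP always passes from $\F_p(\Mt)$ to $\F(\Mt)$. One would therefore hope that the two spaces have the AP for exactly the same metric spaces. In Section~\ref{sec:cantor} we disprove this by constructing a Cantor set $\Kt$ such that $\F(\Kt)$ has the MAP and $\F_p(\Kt)$ fails the AP for all $p<1$. We also show there that a completely metrizable space is scattered if and only if its free $p$-space has the AP for every compatible complete metric. Section~\ref{sec:quasi} shows that the triangle inequality cannot be relaxed either: for every $q<1$, the statement of \cite[Theorem 5.1]{AABC} is false for $q$-metric spaces, even uniformly discrete ones.

Both counterexamples rest on a rigidity estimate for graphs without short cycles, proved in Section~\ref{sec:graphs}. It comes from the non-amenability of regular trees, which Willett \cite{Willett} used to show that such graphs fail property~A. Averaging over the edges of locally tree-like graphs is also the basis of the recent example \cite{OAI} of a uniformly discrete metric space whose free space fails the bounded approximation property.

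\section{Compact reduction and the intersection theorem}\label{sec:reduction}\noindent
Scalars are real. Let $0<p\le1$ and let $\Mt$ be a $p$-metric space with base point $0$. We use the following facts from \cite{AACD18}. The $p$-Banach space $\F_p(\Mt)$ is the closed span of an isometric copy $\delta(\Mt)$ of $\Mt$, with $\delta(0)=0$. The quasi-norm of $\mu\in\Span\delta(\Mt)$ is the infimum of $(\sum\abs{a_i}^p)^{1/p}$ over the finite expansions $\mu=\sum a_im_i$ in \emph{molecules} $m_i=(\delta(x_i)-\delta(y_i))/d(x_i,y_i)$. If $f$ is a Lipschitz map from $\Mt$ into a $p$-Banach space, then $\delta(x)\mapsto f(x)-f(0)$ extends to a linear operator $\mu\mapsto\pair{\mu}{f}$, and
\begin{equation}\label{eq:universal}
\norm{\pair{\mu}{f}}\le\Lip(f)\norm{\mu},\quad \mu\in\F_p(\Mt).
\end{equation}
For $A\subset\Mt$, the closed span of $\delta(A)$ is denoted by $\F_p(A;\Mt)$. Closed balls are written $B(x,r)$, and $\supp h$ is the closure of $\{h\ne0\}$.

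The main result of this section is the following. For $p=1$ it is \cite[Theorem 2.1]{APPP}.

\begin{theorem}\label{thm:intersection}
Let $0<p\le1$ and let $(A_i)_{i\in I}$ be a nonempty family of closed subsets of a complete metric space $\Mt$. Then
\[
\bigcap_{i\in I}\F_p(A_i;\Mt)=\F_p\Big(\bigcap_{i\in I}A_i;\Mt\Big).
\]
\end{theorem}

In this section and the next, $\Mt$ is a metric space and $0<p\le 1$. Let $\Ht$ be the algebra of real Lipschitz functions on $\Mt$ that are constant outside a bounded set. Suppose that $h\in\Ht$ is constant outside $B(0,R)$. The identity
\begin{equation}\label{eq:product}
h(x)\delta(x)-h(y)\delta(y)=h(y)(\delta(x)-\delta(y))+(h(x)-h(y))\delta(x),
\end{equation}
used with $d(x,0)\le d(y,0)$, shows that $\delta(x)\mapsto h(x)\delta(x)$ defines an operator $S_h$ on $\F_p(\Mt)$ with
\begin{equation}\label{eq:multiplier}
\norm{S_h}^p\le\norm{h}_\infty^p+(R\Lip(h))^p
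\end{equation}
(cf.\ \cite[Lemma 5.4]{AABC}). We have $S_hS_k=S_{hk}$, and the range of $S_h$ lies in $\F_p(\supp h;\Mt)$. If $h=0$ on $A$, then $S_h=0$ on $\F_p(A;\Mt)$. Logarithmic cut-offs give almost contractive operators.

\begin{lemma}\label{lem:log}
Let $a\in\Mt$ and $\varepsilon>0$. For $\tau>0$ put
\[
h_\tau(x)=\min\{1,\varepsilon\log^+(d(a,x)/\tau)\}.
\]
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The operators $C_\tau\colon\mu\mapsto S_{h_\tau}\mu-\pair{\mu}{h_\tau}\delta(a)$ satisfy $\norm{C_\tau}^p\le1+\varepsilon^p$, and tend to $\Id$ uniformly on compact sets as $\tau\to0$.
\item If $a=0$, the operators $S_{1-h_\tau}$ satisfy the same bound, and tend to $\Id$ uniformly on compact sets as $\tau\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $d(a,x)\le d(a,y)$. Since $t\log(t'/t)\le t'-t$ for $0<t\le t'$, we have $\abs{h_\tau(x)-h_\tau(y)}d(a,x)\le\varepsilon d(x,y)$. The bound in (ii) now follows from \eqref{eq:product}, and the bound in (i) from
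\[
C_\tau(\delta(x)-\delta(y))=h_\tau(y)(\delta(x)-\delta(y))+(h_\tau(x)-h_\tau(y))(\delta(x)-\delta(a)).
\]
In both cases each $\delta(x)$ is eventually fixed. The convergence follows because the operators are uniformly bounded.
\end{proof}

The next lemma is the construction of \cite[Theorem 3.2]{ANPP} and \cite[Theorem 5.6]{AABC}, in the form we need.

\begin{lemma}\label{lem:reduction}
Let $\Mt$ be complete, $W\subset\F_p(\Mt)$ be compact, and $\varepsilon>0$. There are $H_n\in\Ht$, $n\ge0$, with decreasing bounded supports $K_n$, such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $K=\bigcap_nK_n$ is compact, and every open set containing $K$ contains some $K_n$;
\item $(S_{H_n})$ converges uniformly on $W$, and $\norm{S_{H_n}\mu-\mu}\le\varepsilon$ for all $n$ and all $\mu\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:log}(ii) there is $H_0$, supported in a ball $B(0,R)$, with $\norm{S_{H_0}\mu-\mu}^p\le\varepsilon^p/2$ on $W$. Suppose that $H_{n-1}$ has been chosen, and take $\eta>0$ with
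\[
\big(2+(n(R+1))^p\big)\eta^p\le2^{-n-1}\varepsilon^p.
\]
The set $S_{H_{n-1}}(W)$ is a compact subset of $\F_p(B(0,R);\Mt)$. So there is a nonempty finite set $E_n\subset B(0,R)$ such that each of its elements is within $\eta$ of an element of $\Span\delta(E_n)$. Put $h=(1-nd(\cdot,E_n))_+$ and $H_n=hH_{n-1}$. As $S_h$ fixes $\delta(E_n)$, \eqref{eq:multiplier} gives
\[
\norm{S_{H_n}\mu-S_{H_{n-1}}\mu}^p\le(1+\norm{S_h}^p)\eta^p\le2^{-n-1}\varepsilon^p,\quad\mu\in W.
\]
This proves (ii). Each $K_n$, $n\ge1$, is covered by finitely many balls of radius $1/n$, so $K$ is compact. If $U$ is open and all the sets $K_n\setminus U$ are nonempty, then $K\setminus U\neq\emptyset$ by Kuratowski's intersection theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intersection}]
We may assume that $0\in A:=\bigcap_iA_i$. Let $\mu$ belong to every $\F_p(A_i;\Mt)$. We first show that
\begin{equation}\label{eq:killed}
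S_h\mu=0\quad\text{whenever $h\in\Ht$ and $A\cap\supp h=\emptyset$.}
\end{equation}
Apply Lemma~\ref{lem:reduction} to $W=\{\mu\}$ and any $\varepsilon>0$. By compactness, there are $i_1,\dots,i_k\in I$ and $\eta>0$ such that $u=\sum_{l=1}^kd(\cdot,A_{i_l})$ exceeds $\eta$ on $K\cap\supp h$. The open set $\{u>\eta\}\cup(\Mt\setminus\supp h)$ contains some $K_n$. Therefore
\[
hH_n=\sum_{l=1}^khH_n\frac{d(\cdot,A_{i_l})}{\max\{u,\eta\}}.
\]
The $l$th summand is in $\Ht$ and vanishes on $A_{i_l}$. Hence $S_hS_{H_n}\mu=0$, and $\norm{S_h\mu}\le\varepsilon\norm{S_h}$. This proves \eqref{eq:killed}.

Let $Q$ be the quotient map onto $\F_p(\Mt)/\F_p(A;\Mt)$, and put $k_\tau=\min\{1,(d(\cdot,A)/\tau-1)_+\}$. We have $\norm{Q\delta(x)}\le d(x,A)$. If $d(x,A)\le d(y,A)$, then also $\abs{k_\tau(x)-k_\tau(y)}d(x,A)\le2d(x,y)$. By \eqref{eq:product}, the maps $\delta(x)\mapsto k_\tau(x)Q\delta(x)$ define uniformly bounded operators $Q_\tau$, and these tend pointwise to $Q$ as $\tau\to0$. If $h\in\Ht$ has bounded support, then $Q_\tau S_h\mu=QS_{k_\tau h}\mu=0$ by \eqref{eq:killed}, so $QS_h\mu=0$. Lemma~\ref{lem:log}(ii) now gives $Q\mu=0$. The other inclusion is trivial.
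\end{proof}

\begin{cor}
Let $0<p\le1$ and let $\Mt$ be a complete metric space. Suppose that every compact subset of $\Mt$ lies in a set $\Nt\subset\Mt$ for which $\F_p(\Nt)$ has the AP. Then $\F_p(\Mt)$ has the AP.
\end{cor}

\begin{proof}
Given $W$ and $\varepsilon$, let $S$ be the limit on $W$ of the operators in Lemma~\ref{lem:reduction}. By Theorem~\ref{thm:intersection}, the compact set $S(W)$ lies in $\F_p(K;\Mt)$. Choose $\Nt\supset K\cup\{0\}$ as in the hypothesis. C\'uth and Raunig \cite{CR} proved that $\F_p(\Nt;\Mt)$ is isomorphic to $\F_p(\Nt)$. So there is a finite-rank operator $F$ on $\F_p(\Nt;\Mt)$ that is within $\varepsilon$ of $\Id$ on $S(W)$. Its coordinate functionals are given by real Lipschitz functions on $\Nt$. By McShane's theorem, $F$ therefore extends to a finite-rank operator on $\F_p(\Mt)$. For large $n$ we have $\norm{FS_{H_n}\mu-\mu}^p\le3\varepsilon^p$ on $W$.
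\end{proof}

\section{Scattered metric spaces}\label{sec:scattered}\noindent
A topological space is \emph{scattered} if each of its nonempty subsets has an isolated point. Countable complete metric spaces are scattered by Baire's theorem. A metric space is \emph{proper} if its closed balls are compact.

\begin{theorem}\label{thm:scattered}
Let $0<p\le1$ and let $\Mt$ be a complete scattered metric space. Then $\F_p(\Mt)$ has the AP. If $\Mt$ is also proper, then $\F_p(\Mt)$ has the MAP.
\end{theorem}

The point is that a compact scattered set can be cut out of $\Mt$ at the cost of a finite-rank correction.

\begin{lemma}\label{lem:remove}
Let $A\subset\Mt$ be compact and scattered, $W\subset\F_p(\Mt)$ be compact, and $\varepsilon>0$. There is an operator $T=S_h+F$, where $F$ has finite rank and $h\in\Ht$ vanishes on a neighbourhood of $A$, such that $\norm{T}\le1+\varepsilon$ and $\norm{T\mu-\mu}\le\varepsilon$ for all $\mu\in W$.
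\end{lemma}

\begin{proof}
Suppose that $T_i=S_{h_i}+F_i$, $i=1,2$, satisfy the two estimates with $\eta$ in place of $\varepsilon$. Then $T_2T_1-S_{h_1h_2}$ has finite rank, $\norm{T_2T_1}\le(1+\eta)^2$, and
\[
\norm{T_2T_1\mu-\mu}^p\le(1+\eta)^p\eta^p+\eta^p,\quad\mu\in W.
\]
Together with Lemma~\ref{lem:log}(i), this proves the lemma for finite sets.

In general there is an ordinal $\alpha$ for which the Cantor--Bendixson derivative $A^{(\alpha)}$ is finite and nonempty, and we argue by induction on $\alpha$. Take $\eta$ small. Choose $T_1$ for the set $A^{(\alpha)}$, with $h_1=0$ on an open set $U\supset A^{(\alpha)}$. The $\alpha$th derivative of the compact set $A\setminus U$ is empty, so the induction hypothesis provides $T_2$ for $A\setminus U$. Then $T=T_2T_1$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scattered}]
Given $W$ and $\varepsilon$, take $(H_n)$ and $K$ from Lemma~\ref{lem:reduction}. Then take $T=S_h+F$ from Lemma~\ref{lem:remove} with $A=K$. For some $n$ we have $hH_n=0$, so $TS_{H_n}=FS_{H_n}$ has finite rank. Moreover,
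\[
\norm{TS_{H_n}\mu-\mu}^p\le(1+\varepsilon)^p\varepsilon^p+\varepsilon^p,\quad\mu\in W.
\]
If $\Mt$ is proper, replace $H_n$ by a function $H=1-h_\tau$ from Lemma~\ref{lem:log}(ii), and replace $K$ by $\supp H$. Then $\norm{TS_H}\le(1+\varepsilon)(1+\varepsilon^p)^{1/p}$, and rescaling gives the MAP.
\end{proof}

Properness cannot be omitted from the second statement. Indeed, an operator on $\F_p(\Mt)$ induces an operator of no larger norm on $\F(\Mt)$. So the bounded approximation property passes from $\F_p(\Mt)$ to $\F(\Mt)$, and it fails for the uniformly discrete space of \cite{OAI}.

\section{Graphs without short cycles}\label{sec:graphs}\noindent
Our graphs have bounded degree. Loops and pairs of parallel edges count as cycles. The first lemma is a variant of the switching argument of Erd\H{o}s and Sachs \cite{ES}.

\begin{lemma}\label{lem:girth}
Let $\Delta\ge2$ and $L\ge1$ be integers. Let $A$ be a finite set of more than $6\Delta^{L+1}$ vertices in a graph whose degrees are at most $\Delta-2$. There is a permutation $\sigma$ of $A$ such that, after adding an edge from $a$ to $\sigma a$ for each $a\in A$, every cycle through an added edge has more than $L$ edges.
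\end{lemma}

\begin{proof}
Among the injections $\sigma\colon A'\to A$, $A'\subset A$, with this property, choose one with $\abs{A'}$ largest. Suppose that there are $a\in A\setminus A'$ and $b\in A\setminus\sigma(A')$. Let $Z$ be the set of vertices within $L$ steps of $a$ or $b$ in the enlarged graph, so that $\abs Z\le2\Delta^{L+1}$. By maximality $A\setminus\sigma(A')\subset Z$, whence $\abs{A'}>2\abs Z$. Pick $c\in A'$ with $c,\sigma c\notin Z$. Replace the edge $c\to\sigma c$ by the edges $a\to\sigma c$ and $c\to b$.

A forbidden cycle must use one of these two edges. It cannot use exactly one, because $c,\sigma c\notin Z$. If it uses both, then for the same reason it contains a path from $c$ to $\sigma c$ made of at most $L-2$ old edges. That path and the deleted edge formed a forbidden cycle before the change. So there is no forbidden cycle, which contradicts maximality.
\end{proof}

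Now let $G$ be a connected graph whose edges have lengths bounded away from zero. We identify $G$ with its vertex set, equipped with the shortest path metric $d$. Lipschitz estimates on $G$ need only be checked along edges.

Call a vertex $v$ \emph{$R$-acyclic} if the paths of length less than $5R$ that start at $v$ together form a tree $\Tt_v$. This holds as soon as their union contains no cycle of length less than $10R$, since an edge outside a tree of shortest paths would close such a cycle.

Fix a $C^2$ function $\varphi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and put
\[
b_{v,r}(z)=\varphi(d(v,z)/r).
\]
The symbol $\lesssim$ denotes an inequality up to a constant depending only on $\varphi$ and, in later sections, on $p$ or $q$. Thus $\Lip(b_{v,r})\lesssim1/r$.

Orient the edges, and let $\ell_1(E)$ be the $\ell_1$-space over the set of edges, weighted by their lengths. A path defines an element of $\ell_1(E)$, namely the signed sum of its edges. If $v$ is $R$-acyclic, define $\Lambda_v\colon G\to\ell_1(E)$ by
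\[
\Lambda_v(z)=b_{v,R}(z)\,[v,z].
\]
Here $[v,z]$ is the unique shortest path from $v$ to $z$, and $\Lambda_v(z)=0$ if $d(v,z)\ge R$.

\begin{lemma}\label{lem:bumps}
Let $v$ and $v'$ be $R$-acyclic vertices joined by an edge of length $s\le R$, and let $0<r\le R$. Then
\[
\Lip(\Lambda_v)\lesssim1,\qquad\Lip(\Lambda_v-\Lambda_{v'})\lesssim\frac sR,\qquad\Lip(b_{v,r}-b_{v',r})\lesssim\frac s{r^2}.
\]
\end{lemma}

\begin{proof}
Write $\phi(t)=\varphi(t/R)$. If a path $c$ of length $t<R$ is prolonged, at either end, by an edge $f$ of length $\ell$, then
\[
\norm{\phi(t+\ell)(c+f)-\phi(t)c}\lesssim\ell.
\]
Applied in $\Tt_v$, this gives the first estimate along edges of length less than $R$. It also gives $\norm{\Lambda_v-\Lambda_{v'}}_\infty\lesssim s$. Since moreover $\norm{\Lambda_v}_\infty\le R$ and $\norm{b_{v,r}-b_{v',r}}_\infty\lesssim s/r$, all three estimates hold along edges of length at least $R$.

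It remains to check the last two estimates along an edge $zz'$ of length $\ell<R$. We may assume that the distance $t$ from $\{v,v'\}$ to $\{z,z'\}$ is less than $R$. Then both edges, and the four shortest paths between their ends, lie in $\Tt_v$.

If the two edges differ, these paths are $c$, $e+c$, $c+f$ and $e+c+f$, where $c$ has length $t$ and $e$, $f$ are the two edges, suitably oriented. Up to sign, the increment of $\Lambda_v-\Lambda_{v'}$ along $zz'$ is
\begin{multline*}
\big(\phi(t+s+\ell)-\phi(t+s)-\phi(t+\ell)+\phi(t)\big)c\\
+\big(\phi(t+s+\ell)-\phi(t+s)\big)e+\big(\phi(t+s+\ell)-\phi(t+\ell)\big)f,
\end{multline*}
whose norm is $\lesssim s\ell/R$. The increment of $b_{v,r}-b_{v',r}$ is a second difference of $\varphi(\cdot/r)$, of size $\lesssim s\ell/r^2$.

If the two edges coincide, the first increment is $0$. The second has size $2(1-\varphi(s/r))\lesssim s^2/r^2$.
\end{proof}

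An \emph{$s$-system} in $G$ is a nonempty finite set $V\subset G$ with permutations $\sigma_1,\dots,\sigma_D$, where $2\le D\le6$, together with an edge of length $s$ from $v$ to $\sigma_kv$ for each pair $(v,k)$. Different pairs must have different edges. We write $\avg$ for the average over a finite set.

The next result says that if $g\colon V\to\F(G)$ varies slowly along these edges, then the part of $g(v)$ near $v$ is, on average, close to a multiple of $\delta(v)$.

\begin{prop}\label{prop:rigid}
Let $V$ be an $s$-system of $R$-acyclic vertices, with $s\le R$. Let $g\colon V\to\F(G)$ satisfy $\norm{g(v)}\le M$ and $\norm{g(\sigma_kv)-g(v)}\le\eta$ for all $v$ and $k$. Put
\[
N(v)=\sup\big\{\abs{\pair{g(v)}{b_{v,R}f}}\colon f\colon G\to\mathbb R,\ \Lip(f)\le1,\ f(v)=0\big\}.
\]
Then $\avg_{v\in V}N(v)\lesssim\eta+Ms/R$.
\end{prop}

\begin{proof}
Let $a(v)=\pair{g(v)}{\Lambda_v}\in\ell_1(E)$. For $f$ as in the statement, the increments of $f$ along edges define a functional of norm at most $1$ on $\ell_1(E)$. It sends $\Lambda_v(z)$ to $b_{v,R}(z)f(z)$. Hence $N(v)\le\norm{a(v)}$. By Lemma~\ref{lem:bumps},
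\begin{equation}\label{eq:slow}
\norm{a(\sigma_kv)-a(v)}\lesssim\eta+Ms/R.
\end{equation}

Fix an edge $e$. Let $a_e(v)$ be the corresponding coordinate of $a(v)$, and let $A_e=\{v\in V\colon a_e(v)\ne0\}$. Each $v\in A_e$ is at distance less than $R$ from both ends of $e$. So the edges of the system that join points of $A_e$ all lie in one tree $\Tt_{v_0}$, with $v_0\in A_e$. Consequently, a set $A\subset A_e$ spans at most $\abs A$ edges of the system. As every vertex of $V$ meets $2D\ge4$ such edges, at least $\abs A$ of them have exactly one end in $A$. Applying this to the sets $\{\abs{a_e}>t\}$ and integrating over $t>0$, we get
\[
\sum_{v\in V}\abs{a_e(v)}\le\sum_{k=1}^D\sum_{v\in V}\abs{a_e(\sigma_kv)-a_e(v)}.
\]
Multiply by the length of $e$, sum over $e$, and use \eqref{eq:slow}.
\end{proof}

\section{A compact space that separates \texorpdfstring{$p<1$ from $p=1$}{p<1 from p=1}}\label{sec:cantor}\noindent
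Most of this section is devoted to the following theorem.

\begin{theorem}\label{thm:cantor}
There is a metric space $\Kt$, homeomorphic to the Cantor set, such that $\F(\Kt)$ has the MAP and $\F_p(\Kt)$ fails the AP for every $0<p<1$.
\end{theorem}

We first observe that the opposite phenomenon cannot occur.

\begin{prop}\label{prop:up}
Let $0<p<q\le1$ and let $\Mt$ be a $q$-metric space. If $\F_p(\Mt)$ has the AP, then so does $\F_q(\Mt)$.
\end{prop}

\begin{proof}
Let $W\subset\F_q(\Mt)$ be compact. Approximate $W$ within $4^{-k}$ by finite subsets of $\Span\delta(\Mt)$ and take successive differences. This yields a constant $C$ and finite sets $A_k$ of molecules with the following property: each $\mu\in W$ equals $\sum_{k\ge0}\mu_k$, where $\mu_k$ is a combination of elements of $A_k$ whose coefficients have $\ell_q$-norm at most $C4^{-k}$.

The set $\bigcup_k2^{-k}A_k$ is relatively compact in $\F_p(\Mt)$. Let $T$ be a finite-rank operator within $\varepsilon$ of $\Id$ on it, and let $J\colon\F_p(\Mt)\to\F_q(\Mt)$ be the canonical contraction. The Lipschitz map $JT\delta$ induces a finite-rank operator $T'$ on $\F_q(\Mt)$, and $\norm{T'\mu-\mu}^q\le\sum_{k\ge0}(C2^{-k}\varepsilon)^q$ for $\mu\in W$.
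\end{proof}

The space $\Kt$ will be an inverse limit of finite graphs, each built on a covering of the previous one. When $p=1$, averaging over the sheets gives contractions of finite rank. When $p<1$, mass cannot be spread over many sheets. The coverings will be twisted so that the mass of $T\delta(x)$, for $T$ close to the identity, stays on average on the sheet of $x$.

Let $\gamma_1,\dots,\gamma_6$ be the elementary matrices $I+E_{ab}$, $a\ne b$, which generate $\mathrm{SL}_3(\mathbb Z)$. This group has Kazhdan's property (T); see \cite{BHV}. Hence there is a constant $\kappa$ such that, for every transitive action of the group on a finite set $Y$ and every $h\colon Y\to\mathbb R$,
\begin{equation}\label{eq:T}
\sum_{y\in Y}h(y)^2\le\kappa\sum_{k=1}^6\sum_{y\in Y}\abs{h(\gamma_ky)-h(y)}^2+\frac1{\abs Y}\Big(\sum_{y\in Y}h(y)\Big)^2.
\end{equation}
We will take $Y$ to be the set of ordered pairs of distinct points of the projective plane over a finite prime field. The natural action on this set is transitive.

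\subsection*{The construction}
Put
\[
R_m=2^{-m},\qquad r_m=2^{-4m},\qquad s_m=2^{-m^2}.
\]
We construct finite connected graphs $G_m$, $m\ge4$, with metrics $d_m$ and disjoint subsets $V_m$ and $U_m$. The graph $G_4$ is a single vertex, $V_4=\emptyset$ and $U_4=G_4$. For $m\ge5$ the following will hold.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item\label{G1} $V_m$ is an $s_m$-system with six permutations $\sigma_1,\dots,\sigma_6$. Its edges are called the \emph{twisting edges} of $G_m$.
\item\label{G2} There is a bijection $v\mapsto u_v$ from $V_m$ onto $U_m$. The only edge at $u_v$ joins it to $v$ and has length $r_m$.
\item\label{G3} Every edge has length at least $s_m$, and every cycle has length at least $10R_m$. In particular, all vertices are $R_m$-acyclic.
\item\label{G4} Each vertex is at distance less than $R_m$ from at most $R_m^2\abs{V_m}$ points of $V_m$.
\end{enumerate}

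Given $G_m$, let $\Delta$ be its maximal degree plus $15$, and take an integer $L\ge10R_{m+1}/s_{m+1}$. Choose a projective plane $\Omega=\Omega_{m+1}$ over a finite prime field with
\begin{equation}\label{eq:size}
\abs\Omega\ge\max\big\{\Delta^{L+1}/R_{m+1}^2,\ \abs{V_m}^2/s_m\big\}.
\end{equation}
We build $G_{m+1}$ in four steps.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Form a covering of $G_m$ with vertex set $G_m\times\Omega$, keeping the lengths. The twisting edge from $v$ to $\sigma_kv$ lifts to the edges from $(v,i)$ to $(\sigma_kv,\gamma_ki)$. Any other edge $xy$ lifts to the edges from $(x,i)$ to $(y,i)$.
\item Put $V_{m+1}=U_m\times\Omega$. Apply Lemma~\ref{lem:girth} successively, six times to each set $\{u\}\times\Omega$ with $u\in U_m$. Give the added edges length $s_{m+1}$. This makes $V_{m+1}$ an $s_{m+1}$-system.
\item Attach a new vertex $u_v$ to each $v\in V_{m+1}$ by an edge of length $r_{m+1}$. These vertices form $U_{m+1}$.
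\item For each $x\in G_m$, join every two points of $\{x\}\times\Omega$ by an edge of length $10R_{m+1}$.
\end{enumerate}

Properties \ref{G1} and \ref{G2} are clear. A cycle of the covering projects to a closed non-backtracking walk in $G_m$, so it has length at least $10R_m$. Any other cycle uses an edge from (d) or has more than $L$ edges. This gives \ref{G3}. A path of length less than $R_{m+1}$ has at most $L$ edges, none of them from (d). Such paths reach at most $\Delta^{L+1}$ vertices from a given one, so \ref{G4} follows from \eqref{eq:size}.

Define $\pi\colon G_{m+1}\to G_m$ by $\pi(x,i)=x$ and $\pi(u_v)=\pi(v)$. This map collapses the edges from (b), (c) and (d). Projecting and lifting paths shows that
\[
d_m(\pi x,\pi y)\le d_{m+1}(x,y)\le d_m(\pi x,\pi y)+12R_{m+1}.
\]
Let $\Kt$ be the inverse limit of the sets $G_m$, with projections $\pi_m$, any base point $0$, and the metric $d(x,y)=\lim_md_m(\pi_mx,\pi_my)$. Then
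\begin{equation}\label{eq:limit}
d_m(\pi_mx,\pi_my)\le d(x,y)\le d_m(\pi_mx,\pi_my)+12R_m.
\end{equation}
So $\Kt$ is a Cantor set of diameter less than $1$. We regard functions on $G_m$ as functions on $\Kt$ by composing with $\pi_m$.

Equip $\Omega_{>m}=\prod_{n>m}\Omega_n$ with the uniform product probability. Each $x\in G_m$ and $\omega\in\Omega_{>m}$ determine a point $(x,\omega)\in\Kt$. Lifted edges are never twisting edges. Hence, if $xy$ is a non-twisting edge of $G_m$, then $d((x,\omega),(y,\omega))$ is at most its length. For a twisting edge the same holds after permuting the first coordinate of $\omega$ at one end. Following a shortest path, we find for all $x,y\in G_m$ a measure-preserving bijection $\tau$ of $\Omega_{>m}$ such that
\begin{equation}\label{eq:coupling}
d\big((x,\omega),(y,\tau\omega)\big)\le d_m(x,y),\quad\omega\in\Omega_{>m}.
\end{equation}

\begin{lemma}\label{lem:sheets}
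Let $m\ge5$ and $v\in V_m$. The functions $b_{(v,j),r_m}$, $j\in\Omega_{m+1}$, on $G_{m+1}$ have disjoint supports, and their sum is $b_{v,r_m}\circ\pi$.
\end{lemma}

\begin{proof}
By \ref{G2}, a walk in $G_m$ of length less than $r_m$ that starts at $v$ avoids $U_m$. Therefore a path in $G_{m+1}$ of length less than $r_m$ that starts at $(v,j)$ uses no edge from (b) or (c). It is also too short to use an edge from (d). So it stays in the part of the covering that lies over the tree $\Tt_v$. That part is a disjoint union of copies of $\Tt_v$, one through each point $(v,j)$, and both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cantor}]
For $x\in G_m$ consider the Bochner integral $\nu_x=\int\delta(x,\omega)\,d\omega\in\F(\Kt)$. By \eqref{eq:coupling}, the map $\delta(z)\mapsto\nu_{\pi_mz}-\nu_{\pi_m0}$ defines a contraction of finite rank on $\F(\Kt)$. By \eqref{eq:limit}, these contractions tend pointwise to $\Id$. So $\F(\Kt)$ has the MAP.

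Fix $0<p<1$. The set
\[
W=\big\{(\delta(x)-\delta(y))/d(x,y)^{1/2}\colon x,y\in\Kt,\ x\ne y\big\}
\]
is relatively compact in $\F_p(\Kt)$. Indeed, for each $t>0$ the pairs with $d(x,y)\ge t$ contribute a compact set, and the other pairs contribute vectors of quasi-norm less than $t^{1/2}$.

Let $T$ be a bounded operator on $\F_p(\Kt)$ with $\norm{T\mu-\mu}\le\varepsilon\le1$ on $W$. We will show that $T$ has infinite rank if $\varepsilon$ is small. We have
\begin{equation}\label{eq:holder}
\norm{T\delta(x)-T\delta(y)}\lesssim d(x,y)^{1/2},\qquad\norm{T\delta(x)}\lesssim1.
\end{equation}
Let $J\colon\F_p(\Kt)\to\F(\Kt)$ be the canonical contraction, and put
\[
g(x)=\int JT\delta(x,\omega)\,d\omega,\quad x\in G_m.
\]
Then $g(x)=\avg_{i\in\Omega_{m+1}}g(x,i)$ and $\norm{g(x)}\lesssim1$. By \eqref{eq:coupling}, we also have $\norm{g(x)-g(y)}\lesssim d_m(x,y)^{1/2}$. For $m\ge5$ define
\[
\Phi_m(T)=\avg_{v\in V_m}\pair{g(v)}{b_{v,R_m}}.
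\]
We claim that
\begin{equation}\label{eq:step}
\abs{\Phi_{m+1}(T)-\Phi_m(T)}\lesssim s_m^{(1-p)/2}r_m^{-2}+2^{-m}.
\end{equation}

Write $s=s_m$, $r=r_m$, $\Omega=\Omega_{m+1}$ and $n=\abs\Omega$. Below, $v$ ranges over $V_m$ and $i,j$ over $\Omega$. We pass from $\Phi_m(T)$ to $\Phi_{m+1}(T)$ through the numbers
\begin{gather*}
\Theta_1=\avg_v\pair{g(v)}{b_{v,r}},\qquad\Theta_2=\avg_{v,i}\pair{g(v,i)}{b_{(v,i),r}},\\
\Theta_3=\avg_{v,i}\pair{g(v,i)}{b_{(v,i),R_{m+1}}}.
\end{gather*}

\emph{Step 1: changing the radius.} Since $r\le R_m/2$, we have $b_{v,R_m}-b_{v,r}=b_{v,R_m}(1-b_{v,r})$. The function $1-b_{v,r}$ vanishes at $v$ and has Lipschitz constant $\lesssim1/r$. Apply Proposition~\ref{prop:rigid} to $V_m$ and the image of $g$ in $\F(G_m)$. This gives
\[
\abs{\Phi_m(T)-\Theta_1}\lesssim(s^{1/2}+s/R_m)/r\lesssim s^{1/2}/r^2.
\]
The set $V_m\times\Omega$, with the lifts of the twisting edges, is an $s$-system in $G_{m+1}$. So the same argument gives $\abs{\Theta_2-\Theta_3}\lesssim s^{1/2}/r^2$.

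\emph{Step 2: discarding the other sheets.} By Lemma~\ref{lem:sheets},
\[
\Theta_1-\Theta_2=\avg_{v,i}\sum_{j\ne i}\pair{g(v,i)}{b_{(v,j),r}}.
\]
Fix $\omega\in\Omega_{>m+1}$ and put $H(v,i,j)=\pair{T\delta(v,i,\omega)}{b_{(v,j),r}}$. The coordinates of the map $(b_{(v,j),r})_j$ have disjoint supports, so its Lipschitz constant as a map into $\ell_p(\Omega)$ is $\lesssim1/r$. By \eqref{eq:universal} and \eqref{eq:holder},
\begin{equation}\label{eq:sparse}
\sum_j\abs{H(v,i,j)}^p\lesssim r^{-p}.
\end{equation}
The map $(b_{(\sigma_kv,\gamma_kj),r}-b_{(v,j),r})_j$ has at most two nonzero coordinates at each point. By Lemma~\ref{lem:bumps}, its Lipschitz constant as a map into $\ell_2(\Omega)$ is $\lesssim s/r^2$. Also, $(v,i,\omega)$ and $(\sigma_kv,\gamma_ki,\omega)$ are at distance at most $s$. Therefore
\begin{equation}\label{eq:invariant}
\sum_j\abs{H(\sigma_kv,\gamma_ki,\gamma_kj)-H(v,i,j)}^2\lesssim\Big(\frac{s^{1/2}}r+\frac s{r^2}\Big)^2\lesssim\frac s{r^4}.
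\end{equation}

On $Y=\{(i,j)\colon i\ne j\}$ define $h(i,j)=(\avg_vH(v,i,j)^2)^{1/2}$. Since $\sigma_k$ permutes $V_m$, the triangle inequality in $\ell_2(V_m)$ and \eqref{eq:invariant} give
\[
\sum_{y\in Y}\abs{h(\gamma_ky)-h(y)}^2\lesssim ns/r^4.
\]
By \eqref{eq:sparse}, $\sum_yh(y)\le\sum_{v,i,j}\abs{H(v,i,j)}\lesssim n\abs{V_m}/r$. As $\abs Y\ge n^2/2$, we infer from \eqref{eq:T} and \eqref{eq:size} that
\[
\avg_{v,i}\sum_{j\ne i}H(v,i,j)^2=\frac1n\sum_{y\in Y}h(y)^2\lesssim\frac s{r^4}+\frac{\abs{V_m}^2}{nr^2}\lesssim\frac s{r^4}.
\]
Combining this with \eqref{eq:sparse} by H\"older's inequality, we obtain
\[
\avg_{v,i}\sum_{j\ne i}\abs{H(v,i,j)}\lesssim(r^{-p})^{\frac1{2-p}}\Big(\frac s{r^4}\Big)^{\frac{1-p}{2-p}}\le\frac{s^{(1-p)/2}}{r^2}.
\]
Integrating in $\omega$ gives the same bound for $\abs{\Theta_1-\Theta_2}$.

\emph{Step 3: moving to $V_{m+1}$.} The map $(v,i)\mapsto(u_v,i)$ is a bijection onto $V_{m+1}$ that moves each point along an edge of length $r$. By Lemma~\ref{lem:bumps},
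\[
\abs{\Theta_3-\Phi_{m+1}(T)}\lesssim r^{1/2}/R_{m+1}+r/R_{m+1}^2\lesssim2^{-m}.
\]
This completes the proof of \eqref{eq:step}.

Because $p<1$, the right-hand side of \eqref{eq:step} is summable. So there is $m_0\ge5$, independent of $T$, such that $\abs{\Phi_m(T)-\Phi_{m_0}(T)}\le1/4$ for all $m\ge m_0$. By \ref{G4},
\[
\Phi_{m_0}(\Id)=1-\avg_{v\in V_{m_0}}b_{v,R_{m_0}}(0)\ge3/4.
\]
Moreover, $\abs{\Phi_{m_0}(T)-\Phi_{m_0}(\Id)}\lesssim\varepsilon/R_{m_0}$. If $\varepsilon$ is small enough, it follows that $\Phi_m(T)\ge1/4$ for all $m\ge m_0$.

Suppose now that $T$ has finite rank. Then $g(v)=\sum_{l=1}^Nc_l(v)\mu_l$, with fixed vectors $\mu_l\in\F(\Kt)$ and coefficients bounded independently of $v$ and $m$. Thus
\[
\Phi_m(T)=\sum_{l=1}^N\Big\langle\mu_l,\avg_{v\in V_m}c_l(v)b_{v,R_m}\Big\rangle.
\]
By \ref{G4}, the averages on the right have Lipschitz constant $O(R_m)$. Hence $\Phi_m(T)\to0$, a contradiction.
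\end{proof}

We can now show that the topological hypothesis in Theorem~\ref{thm:scattered} is optimal. Related results for $p=1$ and proper metrics appear in \cite{ST}.

\begin{theorem}
Let $0<p\le1$. A nonempty completely metrizable space $X$ is scattered if and only if $\F_p(X,\rho)$ has the AP for every compatible complete metric $\rho$.
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{thm:scattered}. If $X$ is not scattered, it contains a Cantor set $C$. Give $C$ a compatible metric $d$ for which $\F_p(C,d)$ fails the AP, using Theorem~\ref{thm:cantor} if $p<1$ and \cite{HLP} if $p=1$. Place the base point in $C$, and let $\rho_0$ be any compatible complete metric on $X$.

Take finite partitions $\mathcal P_k$, $k\ge1$, of $C$ into nonempty clopen sets, with mesh tending to $0$, and mark a point in each cell. Choose $t_k$ strictly decreasing to $0$ so that distinct cells of $\mathcal P_k$ are at $\rho_0$-distance greater than $2t_k$. If $\rho_0(x,C)\le t_k$, let $a_k(x)$ be the marked point of the unique cell of $\mathcal P_k$ within $t_k$ of $x$. Put $a_0\equiv0$.

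Define $\Psi\colon X\to\Span\delta(C)$ by $\Psi=\delta$ on $C$, by $\Psi(x)=0$ if $\rho_0(x,C)\ge t_1$, and by
\[
\Psi(x)=(1-\theta)\delta(a_k(x))+\theta\delta(a_{k-1}(x))
\]
if $\rho_0(x,C)=(1-\theta)t_{k+1}+\theta t_k$ with $0\le\theta\le1$. The maps $a_k$ are locally constant, and $\rho_0(a_k(x),x)\to0$ uniformly as $k\to\infty$. So $\Psi$ is continuous into $\F(C,d)$. Set
\[
\rho(x,y)=\norm{\Psi(x)-\Psi(y)}_{\F(C,d)}+\min\{\rho_0(x,y),\rho_0(x,C)+\rho_0(y,C)\}.
\]
This is a continuous metric on $X$ that agrees with $d$ on $C$. If $(x_n)$ is $\rho$-Cauchy, then either $\rho_0(x_n,C)\to0$ or $(x_n)$ is $\rho_0$-Cauchy. In both cases a subsequence converges in $X$. Hence $\rho$ is complete and compatible.

The vector $\Psi(x)-\Psi(y)$ is a difference of two probability measures with at most two atoms each. By Kantorovich duality, its norm in $\F(C,d)$ is attained by an expansion in at most four molecules. So $\Psi$ is $4^{1/p-1}$-Lipschitz from $(X,\rho)$ into $\F_p(C,d)$. Its linearization is a left inverse of the canonical map $\F_p(C,d)\to\F_p(X,\rho)$. Since the AP passes to complemented subspaces, $\F_p(X,\rho)$ fails the AP.
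\end{proof}

\section{Discrete quasi-metric spaces}\label{sec:quasi}\noindent
Let $G$ be a connected graph of bounded degree with edges of length $1$. For $0<q\le1$, the space $(G,d^{1/q})$ is a uniformly discrete $q$-metric space whose balls are finite. If $q=1$, all its free $p$-spaces have the MAP by Theorem~\ref{thm:scattered}. This breaks down as soon as $q<1$.

\begin{theorem}\label{thm:quasi}
There is a connected graph $G$, with degrees at most $7$ and edges of length $1$, such that $\F_p(G,d^{1/q})$ fails the AP whenever $0<p\le q<1$.
\end{theorem}

\begin{proof}
Start with the infinite binary tree, with levels $V_j=\{0,1\}^j$ and the root as base point. For each sufficiently large $j$ in turn, apply Lemma~\ref{lem:girth} twice to $V_j$, with $\Delta=9$ and $L=\lfloor j/4\rfloor$. This is possible because $9^{1/4}<2$, and it makes $V_j$ a $1$-system. Let $G$ be the resulting graph.

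Every cycle contains an added edge at its deepest level. So a cycle that meets $V_i$ has more than $i/4$ edges. It follows that the points of $V_j$ are $R_j$-acyclic, where now $R_j=j/50$. For $v\in V_j$ write $b_v=b_{v,R_j}$.

By Proposition~\ref{prop:up} we may assume that $p=q$. Let $\Mt=(G,d^{1/q})$. Since $d\le d^{1/q}$, there is a canonical contraction $J\colon\F_q(\Mt)\to\F(G,d)$. Put $\alpha=\frac14\min\{1,1/q-1\}$. Let $W\subset\F_q(\Mt)$ consist of the vectors $j^{-\alpha}(\delta(x)-\delta(y))$, where $j\ge1$ and $xy$ is an edge whose deeper end lies in $V_j$. These vectors form a null sequence.

Suppose that $T$ has finite rank and $\norm{T\mu-\mu}\le\varepsilon\le1$ on $W$. Put $g=JT\delta$ and
\[
\Phi_j(T)=\avg_{v\in V_j}\pair{g(v)}{b_v}.
\]
Along an edge as above, the increments of $T\delta$ and of $g$ are $\lesssim j^\alpha$. The triangle inequality in $\F(G,d)$ then gives $\norm{g(v)}\lesssim j^{1+\alpha}$ for $v\in V_j$. By Proposition~\ref{prop:rigid}, for large $j$,
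\begin{equation}\label{eq:N}
\avg_{v\in V_j}N(v)\lesssim j^\alpha.
\end{equation}

We compare the levels $j=n^2$ and $j'=(n+1)^2$, where $n$ is large enough that \eqref{eq:N} holds and $2n+1\le R_j/8$. Let $w\in V_{j'}$, let $v\in V_j$ be its ancestor, and put $\mu=T(\delta(w)-\delta(v))$. Then $\norm{\mu}^q\lesssim nj^{\alpha q}$.

Let $I_0$ be the set of integers in $[R_j/8,R_j/4]$, and let $\chi_t$ be the indicator function of $\{z\colon d(v,z)\le t\}$. The map $(\chi_t)_{t\in I_0}$ is $1$-Lipschitz from $\Mt$ into $\ell_q(I_0)$. By \eqref{eq:universal},
\[
\sum_{t\in I_0}\abs{\pair{J\mu}{\chi_t}}^q\le\norm\mu^q.
\]
So there is a set $I\subset I_0$ with $\abs I\ge\abs{I_0}/2$ on which $\abs{\pair{J\mu}{\chi_t}}^q\le2\norm\mu^q/\abs{I_0}$. The function $\psi=\avg_{t\in I}\chi_t$ therefore satisfies
\[
\abs{\pair{g(w)-g(v)}{\psi}}\lesssim j^\alpha(n/j)^{1/q}=n^{2\alpha-1/q}.
\]
Its Lipschitz constant with respect to $d$ is at most $1/\abs I\lesssim1/j$, and $\psi(v)=\psi(w)=1$. Both $b_v$ and $b_w$ equal $1$ on its support, so $b_v-\psi=b_v(1-\psi)$ and $b_w-\psi=b_w(1-\psi)$. Consequently,
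\[
\abs{\pair{g(w)}{b_w}-\pair{g(v)}{b_v}}\lesssim n^{2\alpha-1/q}+\frac{N(v)+N(w)}j.
\]
Averaging over $w$ and using \eqref{eq:N}, we get
\[
\abs{\Phi_{(n+1)^2}(T)-\Phi_{n^2}(T)}\lesssim n^{2\alpha-1/q}+n^{2\alpha-2}.
\]

The right-hand side is summable by the choice of $\alpha$. So there is $n_0$, independent of $T$, such that $\abs{\Phi_{n^2}(T)-\Phi_{n_0^2}(T)}\le1/4$ for all $n\ge n_0$. We also have $\Phi_j(\Id)=1$ and $\abs{\Phi_j(T)-\Phi_j(\Id)}\lesssim\varepsilon j^\alpha$. For small $\varepsilon$ we conclude that $\Phi_{n^2}(T)\ge1/2$ for all $n\ge n_0$.

On the other hand, write $g(v)=\sum_{l=1}^kc_l(v)\mu_l$, where $\mu_l\in\F(G,d)$ and each $c_l$ is a real Lipschitz function on $\Mt$ that vanishes at the root. Summing along the tree gives $c_l(v)=O(j)$ for $v\in V_j$. The functions $f_{l,j}=\avg_{v\in V_j}c_l(v)b_v$ thus have uniformly bounded Lipschitz constants with respect to $d$. They vanish on the levels up to $j/2$, so they tend to $0$ in the weak$^*$ topology. Hence $\Phi_j(T)=\sum_l\pair{\mu_l}{f_{l,j}}\to0$, a contradiction.
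\end{proof}

\section{Open questions}\noindent
Let $\Mt$ be a metric space. By Proposition~\ref{prop:up}, the set of $p\in(0,1]$ for which $\F_p(\Mt)$ has the AP is either empty or an interval containing $1$. It can be empty by \cite{HLP}, all of $(0,1]$ by Theorem~\ref{thm:scattered}, or $\{1\}$ by Theorem~\ref{thm:cantor}. We do not know whether anything else occurs.

\begin{question}
Let $\Mt$ be a metric space such that $\F_p(\Mt)$ has the AP for some $p<1$. Does it have the AP for every $p<1$?
\end{question}

The example in Theorem~\ref{thm:quasi} is unbounded, and it leaves the compact case open.

\begin{question}
Let $0<p\le q<1$ and let $\Mt$ be a countable compact $q$-metric space. Does $\F_p(\Mt)$ have the AP?
\end{question}

\begin{thebibliography}{99}
\bibitem{AA} F. Albiac and J. L. Ansorena, \emph{On Banach envelopes and duals of Lipschitz-free $p$-spaces for $0<p<1$}, arXiv:2508.00490.
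\bibitem{AABC} F. Albiac, J. L. Ansorena, J. B\'{\i}ma and M. C\'uth, \emph{Lipschitz free $p$-spaces for $0<p<1$ in the light of the Schur $p$-property and the compact reduction}, arXiv:2506.09786.
\bibitem{AAC} F. Albiac, J. L. Ansorena and M. C\'uth, \emph{Structural consequences of the Schur $p$-property for Lipschitz-free $p$-spaces}, arXiv:2609.10747.
\bibitem{AACD18} F. Albiac, J. L. Ansorena, M. C\'uth and M. Doucha, \emph{Lipschitz free $p$-spaces for $0<p<1$}, Israel J. Math. 240 (2020), 65--98.
\bibitem{AACD21} F. Albiac, J. L. Ansorena, M. C\'uth and M. Doucha, \emph{Lipschitz free spaces isomorphic to their infinite sums and geometric applications}, Trans. Amer. Math. Soc. 374 (2021), 7281--7312.
\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Lipschitz structure of quasi-Banach spaces}, Israel J. Math. 170 (2009), 317--335.
\bibitem{ANPP} R. J. Aliaga, C. No\^us, C. Petitjean and A. Proch\'azka, \emph{Compact reduction in Lipschitz-free spaces}, Studia Math. 260 (2021), 341--359.
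\bibitem{APPP} R. J. Aliaga, E. Perneck\'a, C. Petitjean and A. Proch\'azka, \emph{Supports in Lipschitz-free spaces and applications to extremal structure}, J. Math. Anal. Appl. 489 (2020), 124128.
\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.
\bibitem{CR} M. C\'uth and T. Raunig, \emph{Canonical embedding of Lipschitz-free $p$-spaces}, arXiv:2311.02920.
\bibitem{Dalet} A. Dalet, \emph{Free spaces over some proper metric spaces}, Mediterr. J. Math. 12 (2015), 973--986.
\bibitem{ES} P. Erd\H{o}s and H. Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12 (1963), 251--257.
\bibitem{GK} G. Godefroy and N. J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. 159 (2003), 121--141.
\bibitem{GO} G. Godefroy and N. Ozawa, \emph{Free Banach spaces and the approximation properties}, Proc. Amer. Math. Soc. 142 (2014), 1681--1687.
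\bibitem{HLP} P. H\'ajek, G. Lancien and E. Perneck\'a, \emph{Approximation and Schur properties for Lipschitz free spaces over compact metric spaces}, Bull. Belg. Math. Soc. Simon Stevin 23 (2016), 63--72.
\bibitem{Kalton} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. 55 (2004), 171--217.
\bibitem{OAI} OpenAI, \emph{A uniformly discrete counterexample to bounded approximation in Lipschitz-free spaces}, preprint, 2026, \texttt{github.com/openai/math}.
\bibitem{ST} R. J. Smith and F. Talimdjioski, \emph{Lipschitz-free spaces over properly metrisable spaces and approximation properties}, arXiv:2308.14121.
\bibitem{Willett} R. Willett, \emph{Property A and graphs with large girth}, J. Topol. Anal. 3 (2011), 377--384.
\end{thebibliography}
\end{document}
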